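\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\title[Torsion pairs in Dynkin type D]{A short proof of the classification
of torsion pairs in the cluster categories of Dynkin type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cluster category, Dynkin type D, Ptolemy diagram, torsion pair}

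\subjclass[2020]{05E10, 13F60, 16G70, 18G80}

\begin{abstract}
Holm, J{\o}rgensen and Rubey showed that torsion pairs in the cluster
category of Dynkin type $D_n$ correspond to Ptolemy diagrams of type $D$.
We give a short proof of their theorem. For every arc missing from a Ptolemy
diagram we write down an arc which crosses it but crosses nothing in the
diagram. This arc is read off at a single vertex, and there are two cases.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A torsion pair breaks every object of a category into two pieces, taken from
two orthogonal subcategories. The notion is due to Dickson \cite{Dickson} for
abelian categories and to Iyama and Yoshino \cite{IY} for triangulated ones.
Among triangulated categories, the cluster categories of Buan, Marsh,
Reineke, Reiten and Todorov \cite{BMRRT} are well suited to explicit
classifications, because their indecomposable objects can often be drawn as
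arcs, with crossings recording extensions.

Ng \cite{Ng} treated type $A_\infty$ in this way and introduced the Ptolemy
condition: along with two crossing arcs, a collection must contain the sides
of the quadrilateral they span. Holm, J{\o}rgensen and Rubey then dealt with
type $A_n$ \cite{HJR-A}, cluster tubes \cite{HJR-Tubes} and type $D_n$
\cite{HJR-D}. Their result in type $D$ was used by Gratz \cite{Gratz} to
describe mutation of torsion pairs, and it was extended by Chang \cite{Chang}
to $m$-cluster categories with $m$ odd.

In this paper we give a short proof of the classification in type $D$. The
indecomposable objects of the cluster category $\cD_n$, $n\ge4$, are
represented by arcs of a $2n$-gon up to rotation by 180 degrees, where each
diameter comes in two colours. Ptolemy diagrams of type $D$ are given by three
closure conditions on crossing arcs, recalled in Definition
\ref{def:Ptolemy}.

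\begin{Theorem}[{\cite[Theorem 1.1]{HJR-D}}]
\label{thm:main}
Let $\sX$ be the subcategory of $\cD_n$ belonging to a collection $\cX$ of
arcs of the $2n$-gon, where $\cX$ is invariant under rotation by 180 degrees.
The following are equivalent.
\begin{enumerate}
\item[(a)] $(\sX,\sX^{\perp})$ is a torsion pair in $\cD_n$.
\item[(b)] $\cX$ is a Ptolemy diagram of type $D$.
\end{enumerate}
\end{Theorem}

The difficulty lies in showing that an arc $\alpha$ outside a Ptolemy diagram
$\cX$ is crossed by an arc which crosses nothing in $\cX$. In \cite{HJR-D}
this takes two preparatory lemmas and two further arguments, one for diameters
and one for the other arcs. Each of the four examines a succession of test
arcs, with a case analysis at every step.

We name the required arc at the outset. By symmetry we may take
$\alpha=\{0,j\}$ and assume that the red diameter at $0$ is not in $\cX$. Among
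the edges and the non-diameter arcs of $\cX$ ending at $0$, let $\{0,a\}$ and
$\{0,b\}$ be the nearest ones on the two sides of $\alpha$. Then $\{a,b\}$
works, unless the green diameter at $0$ belongs to $\cX$ and lies between these
two. In that case the green diameter at $a$ works. The verification, Lemma
\ref{lem:witness}, replaces all four arguments, and it treats diameters and
other arcs $\alpha$ together.

The use of extremal arcs at a vertex comes from \cite{HJR-D}. Arcs of both our
kinds occur among the test arcs there, the first in the proofs of Lemmas 4.4
and 4.5 and the second at the end of the proof of Theorem 4.2. What is new is
the observation that, for a suitable end point of $\alpha$, these two suffice.
No result of \cite{HJR-D} is used. Besides basic properties of $\cD_n$, we quote
Schiffler's description of its extension groups \cite{Schiffler} and a general
criterion for torsion pairs from \cite{IY}. We do not revisit the enumeration
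which \cite[Section 5]{HJR-D} derives from Theorem \ref{thm:main}.

Section \ref{sec:model} sets up the polygon model. Section \ref{sec:torsion}
contains the standard translation of torsion pairs into this model, and
Section \ref{sec:Ptolemy} contains the proof.

\section{The polygon model for cluster categories of Dynkin type D}
\label{sec:model}

We use the model of Fomin and Zelevinsky \cite[Section 3]{FZ}. Let $n\ge2$ and
let $P$ be a regular $2n$-gon, with vertices labelled counterclockwise by the
integers modulo $2n$. Inequalities between vertices refer to integer
representatives. A \emph{chord} is a set of two distinct vertices, and an
\emph{edge} is a chord $\{i,i+1\}$. Two chords \emph{intersect} if their four
end points are distinct and alternate around $P$.

There are two kinds of \emph{arcs}. An \emph{ordinary arc} is a chord
$\{u,v\}$ with $u+1<v<u+n$; we say that it \emph{passes over} the vertices
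$u+1,\dots,v-1$. A \emph{diameter} is a chord $\{i,i+n\}$ together with a
colour, green or red; it is written $\{i,i+n\}_g$ or $\{i,i+n\}_r$.

\begin{Definition}
Two arcs \emph{cross} if they intersect and are not diameters of the same
colour. For a collection $\cX$ of arcs, $\nc\cX$ is the collection of all arcs
which cross no arc of $\cX$.
\end{Definition}

Thus a diameter crosses an ordinary arc if and only if that arc passes over one
of its end points. The \emph{half-turn} $i\mapsto i+n$ acts on arcs and fixes
every diameter, including its colour. We call a collection \emph{invariant} if
the half-turn preserves it. If $\cX$ is invariant then so is $\nc\cX$, and we
always have $\cX\subseteq\nc\nc\cX$.

For $n\ge4$ and a field $K$, let
$\cD_n=\mathsf{D}^b(KQ)/(\tau^{-1}\circ\Sigma)$ be the cluster category of a
quiver $Q$ of type $D_n$. It is triangulated \cite{Keller}, Hom-finite and
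Krull--Schmidt, with finitely many indecomposable objects \cite{BMRRT}. Write
$\Ext^1(x,y)=\Hom(x,\Sigma y)$.

\begin{Theorem}[{Schiffler \cite[Theorem 3.3 and Section 4]{Schiffler}}]
\label{thm:Schiffler}
The isomorphism classes of indecomposable objects of $\cD_n$ are in bijection
with the orbits of arcs under the half-turn, in such a way that
$\Ext^1(x,y)\neq0$ if and only if an arc in the orbit of $x$ crosses an arc in
the orbit of $y$.
\end{Theorem}

Schiffler states this for the punctured $n$-gon, the quotient of $P$ by the
half-turn, where he shows that $\dim\Ext^1$ is the crossing number. Orbits of
ordinary arcs become his paths between distinct boundary vertices, and
coloured diameters become his tagged radii. For two radii his definition of
crossing is the one above. In the other cases the definitions agree because
non-intersecting straight chords project to paths with disjoint interiors,
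while such paths lift to paths whose end points cannot alternate. His
assumption that $K$ is algebraically closed is harmless: for a Dynkin quiver,
extension of scalars is bijective on indecomposables and preserves the
dimensions of $\Hom$ and $\Ext$.

\section{Torsion theory in the cluster category}
\label{sec:torsion}

Subcategories are full and closed under isomorphisms, direct sums and direct
summands. By Theorem \ref{thm:Schiffler}, the subcategories of $\cD_n$
correspond to the invariant collections of arcs. We put
\[
\sX^{\perp}=\{\,c \mid \Hom(\sX,c)=0\,\},\qquad
{}^{\perp}\sX=\{\,c \mid \Hom(c,\sX)=0\,\}.
\]
A pair $(\sX,\sY)$ of subcategories is a \emph{torsion pair} if
$\Hom(\sX,\sY)=0$ and every object $c$ lies in a distinguished triangle
$x\to c\to y\to\Sigma x$ with $x\in\sX$ and $y\in\sY$.

We need the following result of Iyama and Yoshino
\cite[Proposition 2.3(1)]{IY}: if a subcategory $\sX$ of a Krull--Schmidt
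triangulated category is contravariantly finite and closed under extensions,
then $(\sX,\sX^{\perp})$ is a torsion pair. The next proposition is
\cite[Proposition 3.5]{HJR-D}; we include the standard argument, following
\cite[Section 2]{HJR-A}.

\begin{Proposition}
\label{prop:torsion}
Let $\sX$ be a subcategory of $\cD_n$ with collection of arcs $\cX$. Then
$(\sX,\sX^{\perp})$ is a torsion pair if and only if $\cX=\nc\nc\cX$.
\end{Proposition}

\begin{proof}
By Theorem \ref{thm:Schiffler}, the indecomposables of $\sX^{\perp}$ are the
objects $\Sigma y$ with $y$ given by an arc of $\nc\cX$. By the same theorem,
${}^{\perp}(\sX^{\perp})$ then corresponds to $\nc\nc\cX$. So the condition
$\cX=\nc\nc\cX$ says that $\sX={}^{\perp}(\sX^{\perp})$.

If this holds, then $\sX$ is closed under extensions. It is contravariantly
finite because it has finitely many indecomposables, so $(\sX,\sX^{\perp})$ is
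a torsion pair. Conversely, let $(\sX,\sX^{\perp})$ be a torsion pair and
$c\in{}^{\perp}(\sX^{\perp})$. In the triangle $x\to c\to y\to\Sigma x$ the
morphism $c\to y$ is zero, so $c$ is a summand of $x$ and lies in $\sX$.
\end{proof}

\section{Ptolemy diagrams of type $D_n$}
\label{sec:Ptolemy}

Call a chord \emph{present} in a collection $\cX$ if it is an edge, or an
ordinary arc belonging to $\cX$, or a chord $\{i,i+n\}$ both of whose diameters
belong to $\cX$. The \emph{sides} of two crossing arcs $\{i,j\}$ and
$\{k,\ell\}$ are the chords $\{i,k\}$, $\{k,j\}$, $\{j,\ell\}$ and
$\{\ell,i\}$.

\begin{Definition}[{\cite[Definition 4.1]{HJR-D}}]
\label{def:Ptolemy}
An invariant collection $\cX$ is a \emph{Ptolemy diagram of type $D$} if it
has the following properties.
\begin{enumerate}
\item[(Pt1)] The sides of two crossing ordinary arcs of $\cX$ are present in
$\cX$.
\item[(Pt2)] The sides of two crossing diameters of $\cX$ are present in
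$\cX$.
\item[(Pt3)] If $\{i,i+n\}_c$ and $\{k,\ell\}$ are in $\cX$, where
$k<i<\ell<k+n$, then $\{k,i\}$ and $\{i,\ell\}$ are present in $\cX$, and
$\{k,k+n\}_c$ and $\{\ell,\ell+n\}_c$ are in $\cX$.
\end{enumerate}
\end{Definition}

In \cite{HJR-D}, condition (Pt3) asks for the sides which do not cross
$\{k+n,\ell+n\}$. These are exactly $\{k,i\}$ and $\{i,\ell\}$, since
$\{k+n,\ell+n\}$ passes over $i+n$.

\begin{Theorem}[{\cite[Theorem 4.2]{HJR-D}}]
\label{thm:ncnc}
An invariant collection $\cX$ of arcs of the $2n$-gon satisfies
$\cX=\nc\nc\cX$ if and only if it is a Ptolemy diagram of type $D$.
\end{Theorem}

The case $n=1$ is included in \cite{HJR-D} by declaring the two diameters to
form the only Ptolemy diagram. As they do not cross, the theorem is trivial
there. For $n\ge2$ we prove one lemma for each implication. The first spells
out what \cite{HJR-D} reads off from pictures.

\begin{Lemma}
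\label{lem:nc}
If $\cY$ is an invariant collection, then $\nc\cY$ is a Ptolemy diagram of
type $D$.
\end{Lemma}

\begin{proof}
Let $\alpha,\beta\in\nc\cY$ cross, and let $\gamma$ be one of the arcs which
the relevant Ptolemy condition demands. It is enough to show that if an arc
$\delta$ crosses $\gamma$, then $\delta$ or its half-turn crosses $\alpha$ or
$\beta$. For then $\delta\notin\cY$, and so $\gamma\in\nc\cY$.

Suppose that $\gamma$ is a side. A chord which intersects a side of a convex
quadrilateral intersects one of its diagonals, since the end points of the
side lie strictly on opposite sides of the chord, and so do the end points of
a diagonal unless all four corners were on one side or two opposite corners
were on the chord. Explicitly, let the corners be $i,k,j,\ell$ in cyclic order,
and let $\{u,v\}$ intersect $\{i,k\}$ with $u$ between $i$ and $k$. If $v$ lies
strictly between $j$ and $i$, then $\{u,v\}$ intersects $\{i,j\}$; otherwise it
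intersects $\{k,\ell\}$. So we are done in (Pt1), and also whenever $\delta$ is
ordinary. If $\delta$ is a diameter, then $\gamma$ passes over one of its end
points. In (Pt2), $\delta$ therefore shares no end point with $\alpha$ or
$\beta$, and it crosses the one whose colour differs from its own. In (Pt3),
$\{k,\ell\}$ passes over the same end point, so $\delta$ crosses $\{k,\ell\}$.

There remain the two diameters demanded by (Pt3), where
$\alpha=\{i,i+n\}_c$ and $\beta=\{k,\ell\}$. By reflection it suffices to take
$\gamma=\{k,k+n\}_c$. If $\delta$ is a diameter, its colour is not $c$, so it
either crosses $\alpha$ or ends at $i$ and crosses $\beta$. If $\delta$ is
ordinary, then up to the half-turn $\delta=\{u,v\}$ with $u<k<v<u+n$. It
crosses $\alpha$ if $v>i$, and it crosses $\beta$ if $v\le i$.
\end{proof}

\begin{Lemma}
\label{lem:witness}
Let $\cX$ be a Ptolemy diagram of type $D$. Every arc $\alpha\notin\cX$ is
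crossed by an arc $\beta\in\nc\cX$.
\end{Lemma}

\begin{proof}
Some diameter with an end point on $\alpha$ is missing from $\cX$. This is
clear if $\alpha$ is a diameter, and if $\alpha=\{i,j\}$ is ordinary then (Pt2)
prevents $\{i,i+n\}_r$ and $\{j,j+n\}_g$ from both being in $\cX$. After
rotating, reflecting and exchanging the colours, we may thus assume that
\[
\alpha=\{0,j\}\ \text{ with } 2\le j\le n,\qquad \{0,n\}_r\notin\cX,
\]
and that $\alpha$ is red if $j=n$. Let
\[
N=\{\,v \mid 0<v<2n \text{ and } \{0,v\}\text{ is present in }\cX\,\}.
\]
Then $N$ contains $1$ and $2n-1$, but neither $j$ nor $n$. Let $a$ and $b$ be
the consecutive elements of $N$ with $a<j<b$; note that $a<n$ and $b\neq n$.
For $w\in N$, the chord $\{0,w\}$ is an ordinary arc of $\cX$ as soon as some
chord intersects it. Hence (Pt1) gives:
\begin{enumerate}
\item[($*$)] If $\{u,v\}\in\cX$ is ordinary, and either $u=0$ or $\{u,v\}$
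intersects $\{0,w\}$ for some $w\in N$, then $v\in N$.
\end{enumerate}
We choose $\beta$ as in Figure \ref{fig:witness}. In each case we suppose that
some $\gamma\in\cX$ crosses $\beta$ and obtain a contradiction.

\smallskip
\emph{Case 1: $b<n$ or $\{0,n\}_g\notin\cX$.} Let $\beta=\{a,b\}$, coloured
green if $b=a+n$. It crosses $\alpha$.

Write $\gamma=\{u,v\}$ with $a<v<b$, so that $v\notin N$. The vertex $u$ lies
on the other side of $\beta$, so either $u=0$ or $\gamma$ intersects one of
$\{0,a\}$ and $\{0,b\}$. By ($*$), $\gamma$ must be a diameter. Then $\cX$
contains a diameter at $0$, namely $\gamma$ itself or one supplied by (Pt3).
This diameter is green, so $b<n$. But now $\{0,b\}$ passes over the end point
$v$ of $\gamma$, and (Pt3) gives $v\in N$, a contradiction.

\smallskip
\emph{Case 2: $b>n$ and $\{0,n\}_g\in\cX$.} Let $\beta=\{a,a+n\}_g$. It crosses
$\alpha$, which either passes over $a$ or is the red diameter at $0$.

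If $\gamma$ is a diameter, then $\gamma=\{v,v+n\}_r$ with $0<v<n$ and
$v\neq a$. For $v<a$, (Pt3) applied to $\gamma$ and $\{0,a\}$ gives
$\{0,n\}_r\in\cX$. For $v>a$, (Pt2) applied to $\gamma$ and $\{0,n\}_g$ gives
$v\in N$, although $a<v<b$. Both are impossible.

So $\gamma$ is ordinary, and up to the half-turn $\gamma=\{u,v\}$ with
$u<a<v<u+n$. Then $v\in N$: this follows from ($*$) with $w=a$ if $u\ge0$, and
from (Pt3) applied to $\{0,n\}_g$ and $\gamma$ if $u<0$. Therefore
$n<b\le v<a+n$, and $\{0,v\}$ intersects $\{n,a+n\}$. The latter is the
half-turn of $\{0,a\}$, so it is an ordinary arc of $\cX$. Now ($*$) with $w=v$
gives $n\in N$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
  \foreach \x in {0,...,15} {\coordinate (p\x) at ({90+22.5*\x}:1);}
  \draw (p0) \foreach \x in {1,...,15} { -- (p\x)} -- cycle;
  \draw[thick] (p0) -- (p3);
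  \draw[thick] (p0) -- (p7);
  \draw[thick,dotted] (p0) -- (p5);
  \draw[very thick,dashed] (p3) -- (p7);
  \node[above] at (p0) {$0$};
  \node[left] at (p3) {$a$};
  \node[left] at (p5) {$j$};
  \node[below] at (p7) {$b$};
  \node[below] at (p8) {$n$};
  \node at (0,-1.5) {Case 1};
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=1.6]
  \foreach \x in {0,...,15} {\coordinate (q\x) at ({90+22.5*\x}:1);}
  \draw (q0) \foreach \x in {1,...,15} { -- (q\x)} -- cycle;
  \draw[thick] (q0) -- (q3);
  \draw[thick] (q8) -- (q11);
  \draw[thick] (q0) -- (q13);
  \draw[thick,green!60!black] (q0) -- (q8);
  \draw[thick,dotted] (q0) -- (q5);
  \draw[very thick,dashed,green!60!black] (q3) -- (q11);
  \node[above] at (q0) {$0$};
  \node[left] at (q3) {$a$};
  \node[left] at (q5) {$j$};
  \node[below] at (q8) {$n$};
  \node[right] at (q11) {$a+n$};
  \node[right] at (q13) {$b$};
  \node at (0,-1.5) {Case 2};
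\end{tikzpicture}
\caption{The missing arc $\alpha$ (dotted), the arc $\beta$ (dashed) and some
arcs of $\cX$ (solid). Both diameters on the right are green.}
\label{fig:witness}
\end{figure}

\begin{proof}[Proof of Theorems \ref{thm:ncnc} and \ref{thm:main}]
If $\cX=\nc\nc\cX$, then Lemma \ref{lem:nc} with $\cY=\nc\cX$ shows that $\cX$
is a Ptolemy diagram. If $\cX$ is a Ptolemy diagram, then by Lemma
\ref{lem:witness} no arc outside $\cX$ lies in $\nc\nc\cX$, so
$\cX=\nc\nc\cX$. This is Theorem \ref{thm:ncnc}, and together with Proposition
\ref{prop:torsion} it gives Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMRRT} A.~B.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov,
\emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204}
(2006), 572--618.

\bibitem{Chang} H.~Chang, \emph{Ptolemy diagrams and torsion pairs in
$m$-cluster categories of type $D$}, arXiv:2312.02526.

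\bibitem{Dickson} S.~E.~Dickson, \emph{A torsion theory for abelian
categories}, Trans. Amer. Math. Soc. \textbf{121} (1966), 223--235.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized
associahedra}, Ann. of Math. (2) \textbf{158} (2003), 977--1018.

\bibitem{Gratz} S.~Gratz, \emph{Mutation of torsion pairs in cluster
categories of Dynkin type $D$}, arXiv:1311.4804.

\bibitem{HJR-A} T.~Holm, P.~J{\o}rgensen and M.~Rubey, \emph{Ptolemy diagrams
and torsion pairs in the cluster category of Dynkin type $A_n$}, J. Algebraic
Combin. \textbf{34} (2011), 507--523.

\bibitem{HJR-Tubes} T.~Holm, P.~J{\o}rgensen and M.~Rubey, \emph{Torsion pairs
in cluster tubes}, arXiv:1207.3206.

\bibitem{HJR-D} T.~Holm, P.~J{\o}rgensen and M.~Rubey, \emph{Ptolemy diagrams
and torsion pairs in the cluster categories of Dynkin type $D$}, Adv. in Appl.
Math. \textbf{51} (2013), 583--605. Numbering as in arXiv:1303.1684.

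\bibitem{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated
categories and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172}
(2008), 117--168.

\bibitem{Keller} B.~Keller, \emph{On triangulated orbit categories}, Doc.
Math. \textbf{10} (2005), 551--581.

\bibitem{Ng} P.~Ng, \emph{A characterization of torsion theories in the
cluster category of Dynkin type $A_\infty$}, arXiv:1005.4364.

\bibitem{Schiffler} R.~Schiffler, \emph{A geometric model for cluster
categories of type $D_n$}, J. Algebraic Combin. \textbf{27} (2008), 1--21.
Numbering as in arXiv:math/0608264.

\end{thebibliography}

\end{document}
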